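\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}{Observation}

\newcommand{\nash}{{\sc NE}\xspace}
\newcommand{\ep}{{\sc eq-p}\xspace}
\newcommand{\graft}{{\sc graft}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Order Matters: Tight Bounds for Online Dynamics in Broadcast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chawla, Naor, Panigrahi, Singh and Umboh studied broadcast games in which agents arrive and depart over time. They proved that on an $n$-point metric, a designer who restores equilibrium between these events can keep the cost within $O(\log n)$ of the minimum spanning tree. They also proved that uncontrolled dynamics can lose a factor of $\Omega(n^{1/3})$. We strengthen both theorems.

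The $O(\log n)$ guarantee holds on every graph, even if agents arrive on adversarial paths and are rerouted adversarially. The designer does not have to restore equilibrium: polynomially many improving moves after each event suffice. For uncontrolled best response dynamics we determine the worst-case ratio, which is $\Theta(\sqrt n)$.

We then show that the designer's choice of moves cannot be dispensed with. Best response moves in a bad order can lead to a polynomially inefficient equilibrium, even if agents arrive one at a time, arrive only at equilibria, and never depart. This rules out a polylogarithmic bound for interleaved arrivals and moves, a question raised by Charikar, Karloff, Mathieu, Naor and Saks in 2008.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a game has both cheap and expensive equilibria, its price of stability and price of anarchy say little about the outcome of actual play. The outcome depends on how the game evolves, and on how far a designer can influence that evolution. \emph{Broadcast games}~\cite{ADKTWR} are a basic example. Agents reside at the vertices of an undirected graph with $n$ vertices. Each chooses a path to a common root, and the users of an edge split its cost evenly. The social cost is the total cost of the edges in use, and we compare it with the cost $\OPT$ of a minimum spanning tree. The best Nash equilibrium (\nash) costs $O(\OPT)$~\cite{BFM}, while the worst can cost $\Omega(n)\OPT$~\cite{ADKTWR}.

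Chawla \emph{et al.}~\cite{CNPSU} asked which equilibria can be reached from the empty state when agents arrive on best response paths, depart, and make improving moves. They showed that unrestricted dynamics can reach an \nash of cost $\Omega(n^{1/3})\OPT$. Their main theorem concerns \emph{equilibrium-preserving} (\ep) dynamics, in which arrivals and departures happen only at equilibria. It states that on a complete graph with metric costs, the designer can select the improving moves so that the equilibrium restored after each event costs $O(\log n)\OPT$. To our knowledge, these are the best bounds known for the model.

The upper bound has four hypotheses. The graph is a metric, newcomers play best responses, the designer selects the moves, and the outside world waits until equilibrium has been restored. The last of these is demanding, because the proof gives no polynomial bound on the waiting time.

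\medskip
\noindent
{\bf Our Results.}
We remove three of the four hypotheses and prove that the remaining one is necessary. As in the lower bound of~\cite{CNPSU}, several agents may share a vertex, and $n$ counts vertices. Arrivals are sequential unless we say otherwise.

We begin with the case of no designer, where the correct exponent is $1/2$.

\begin{theorem}
\label{thm:sqrt}
Starting from the empty state, let agents arrive on best response paths, depart, and make best response moves in any order. Then every \nash reached costs $O(\sqrt n)\OPT$. Conversely, for every large $n$ there is an $n$-point metric on which such arrivals and departures alone lead to an \nash of cost $\Omega(\sqrt n)\OPT$.
\end{theorem}

Our main upper bound allows a much stronger adversary. An \emph{event} is one of the following, and it need not happen at an equilibrium.
\begin{itemize}
\item {\bf Arrival:} an agent joins on an arbitrary path.
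\item {\bf Departure:} an arbitrary set of agents leaves.
\item {\bf Rerouting:} an agent switches to an arbitrary path, possibly a worse one.
\end{itemize}

\begin{theorem}
\label{thm:main}
Consider any connected graph and any sequence of events starting from the empty state. After each event, the designer can find in polynomial time a sequence of improving moves, fewer than $n$ per agent, after which the social cost is $O(\log n)\OPT$. Whenever the events pause, the designer can continue with improving moves to an \nash of cost $O(\log n)\OPT$.
\end{theorem}

The proof also handles the simultaneous arrivals of the \ep model, so it recovers the theorem of~\cite{CNPSU} in full (Section~\ref{sec:analysis}).

It is natural to hope that the designer could instead give up the choice of moves, and merely make newcomers wait until the agents have settled. This fails under the mildest possible timing.

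\begin{theorem}
\label{thm:order}
For every large $n$ there are an $n$-point metric and a sequence of best response arrivals and best response moves, starting from the empty state, with the following properties. There are $O(n^2)$ agents, they arrive one at a time, every arrival happens at an \nash, and nobody departs. The sequence ends in an \nash of cost $\Omega(n^{1/21})\OPT$.
\end{theorem}

Appendix~\ref{app:examples} shows that the guarantee in Theorem~\ref{thm:main} is also best possible in two other respects. The factor $\log n$ cannot be reduced. Nor can $\OPT$ be replaced, on general graphs, by the cost of a Steiner tree on the vertices that ever held an agent: with $k$ such vertices, every designer can be made to lose a factor of $\Omega(k)$.

Two questions remain open. We have not optimized the exponent in Theorem~\ref{thm:order}, whose best value lies between $1/21$ and $1/2$. Also, our designer prescribes improving moves that need not be best responses, as does the designer of~\cite{CNPSU}. We do not know whether it suffices to choose the order of best responses.

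\subsection{Our Techniques}

For Theorem~\ref{thm:main} we use the charging scheme of~\cite{CNPSU}. It calls a tree balanced if, roughly, no two edges of similar cost leave the same small region. The new ingredient is a procedure that merges an \emph{arbitrary} path into a balanced tree, working backwards from the root. The owner of the path takes a shortest route to the nearest tree vertex that lowers her cost. Since she chose the nearest such vertex, all tree vertices close to this route are expensive. We grow short branches from the route to remove its conflicts with old edges, then the conflicts of the branches, and so on down the scales. The branches have geometrically decreasing lengths, and the other agents pay at most half the cost of the route. So every affected agent gains by following it.

The lower bound in Theorem~\ref{thm:sqrt} keeps two ideas from~\cite{CNPSU}: temporary agents steer the permanent ones, and paths repeatedly meet in small clusters. We replace their disjoint paths by a binary tree, whose $n$ vertices fit into $O(\sqrt n)$ clusters. The matching upper bound counts pairs of regions at each scale.

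For Theorem~\ref{thm:order}, we imitate a departure by offering a group of agents a cheaper exit. We imitate an arrival out of equilibrium by parking the agent in advance on an expensive but stable path. Both constructions rely on long paths, whose size we amortize by reusing them many times.

\subsection{Related Work}

Anshelevich \emph{et al.}~\cite{ADKTWR} introduced network design games with equal cost sharing. Following Fiat \emph{et al.}~\cite{FKLOS}, Bil\`o \emph{et al.}~\cite{BFM} proved that broadcast games have constant price of stability, and Freeman \emph{et al.}~\cite{FHP} extended this to multicast games on quasi-bipartite graphs. These papers use \emph{absorption}: once an agent has paid for a new edge, her neighbors can be drawn onto it at half price. The same idea underlies the moves of~\cite{CNPSU} and ours. Mamageishvili~\cite{M} recently announced an $O(\log\log N)$ price of stability for multicast games with $N$ agents. That result concerns potential minimizers and does not address reachability.

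Chekuri \emph{et al.}~\cite{CCLNO} considered dynamics in which all arrivals precede all moves. Charikar \emph{et al.}~\cite{CKMNS} proved a ratio of $O(\log^3 N)$ for these dynamics, and asked what happens when arrivals and moves are interleaved (see also~\cite[Section~1.1]{FHP}). The lower bound of~\cite{CNPSU} does not answer this, since it needs departures. Theorem~\ref{thm:order} shows that the ratio becomes polynomial.

\section{Model and Repair Dynamics}
\label{sec:model}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, root $r$, and positive edge costs $c_e$. Let $d$ be its shortest path metric. An edge $(x,y)$ is \emph{tight} if $c_{xy}=d(x,y)$. A tight edge costs at most $\OPT$.

Each agent uses a simple path from her vertex to $r$. The \emph{load} of an edge is its number of users. The \emph{price} of $e$ for an agent $a$, present or arriving, is
\[
w_a(e)=\frac{c_e}{1+\#\{\text{agents other than $a$ who use $e$}\}}.
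\]
The price of a path or walk is the sum over its edges, and each agent pays the price of her path. A \emph{best response} is a path of least price. An \emph{improving move} is a switch to a path of strictly lower price. A state is an \nash if it admits no improving move. Each improving move decreases Rosenthal's potential~\cite{R}, so every sequence of improving moves is finite. We recall a standard fact.

\begin{lemma}
\label{lem:tree}
The edges used in an \nash form a tree.
\end{lemma}
\begin{proof}
Suppose $a$ and $b$ continue differently from a common vertex, and $b$ pays at least as much as $a$ from there on. The continuation of $a$ has an edge that $b$ does not use. So its price for $b$ is strictly less than what $a$ pays for it, and $b$ gains by copying it and erasing loops.
\end{proof}

For a tree $T\subseteq G$ rooted at $r$ and a vertex $y\in T$, let $T[y]$ be the path in $T$ from $y$ to $r$. An agent at $y$ \emph{follows} $T$ if her path is $T[y]$. We allow $T$ to contain unused edges.

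\subsection{Charging Scheme and Balanced Trees}

This subsection follows~\cite{CNPSU}, with different constants. An edge has \emph{level} $j\in\mathbb Z$ if $2^j\le c_e<2^{j+1}$. For each $j$ we partition $V$ into \emph{level-$j$ cuts} by scanning the vertices in a fixed order. A vertex joins an existing cut if it is at distance less than $2^{j-5}$ from the center of that cut. Otherwise it becomes the center of a new cut. This can be done online if a metric is revealed one vertex at a time.

Each level-$j$ cut has diameter less than $2^{j-4}$. The centers are at least $2^{j-5}$ apart, and they lie on a tour of length at most $2\OPT$. So the number $\kappa_j$ of level-$j$ cuts satisfies
\begin{equation}
\label{eq:cuts}
\kappa_j\le 64\,\OPT/2^j\qquad\text{whenever }2^j\le\OPT .
\end{equation}

\begin{definition}
In a rooted tree, a vertex whose parent edge has level $j$ \emph{charges} the level-$j$ cut containing it. The tree is \emph{balanced} if all its edges are tight and no cut is charged twice.
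\end{definition}

\begin{lemma}
\label{lem:cost}
A balanced tree costs $O(\log n)\OPT$.
\end{lemma}
\begin{proof}
The edges of cost less than $\OPT/n$ contribute at most $\OPT$. The others lie in $O(\log n)$ levels. By~\eqref{eq:cuts}, level $j$ contributes at most $2^{j+1}\kappa_j\le128\,\OPT$.
\end{proof}

\subsection{Selecting the Moves}

The designer maintains a balanced tree $T$ that all agents follow. Initially $T=\{r\}$. A departure needs no action. After an arrival or a rerouting, one agent $a$ may fail to follow $T$. We write her path as a \emph{loose part} $W$, ending at a vertex $v\in T$, followed by $T[v]$. At first $v=r$ and $W$ is her whole path. The designer repeats the following round until $W$ has no edges.

\begin{framed}
\noindent\textbf{Algorithm \graft (one round)}
\begin{enumerate}
\item\label{st:skip} Let $(u,v)$ be the last edge of $W$. If $u\in T$ and its parent is $v$, remove this edge from $W$ and end the round.

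\item\label{st:target} For $y\in T$, let $g(y)$ be the price of $T[y]$ for $a$ at the start of the round. Call $y$ \emph{cheap} if
\[
d(u,y)<c_{uv}\quad\text{and}\quad d(u,y)+g(y)<c_{uv}+g(v).
\]
If there is a cheap vertex, let $z$ be one nearest to $u$, and let $Q$ be a shortest path from $u$ to $z$. Otherwise let $z=v$, and let $Q$ be the edge $(u,v)$.

\item\label{st:lead} Let $u'$ be the first vertex of $a$'s path that lies on $Q$ or $T[z]$. Agent $a$ keeps her path up to $u'$, and this prefix becomes $W$. From $u'$ she continues along the concatenation of $Q$ and $T[z]$. If $u'\in T[z]$, end the round.

\item\label{st:grow} The \emph{trunk} is the part of $Q$ from $u'$ to $z$. Grow a tree $R$ rooted at $z$, starting with the trunk. For the levels $j$ in decreasing order, consider each $x\in R$ whose parent edge in $R$ has level $j$. If the level-$j$ cut containing $x$ is charged in $T$ by a vertex $y\notin R$, add to $R$ a shortest path from $y$ to the current vertex set of $R$. Call it the \emph{level-$j$ branch added for $x$}.

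The \emph{base} of $y\in R$ is the first trunk vertex on the path in $R$ from $y$ to $z$. The \emph{height} $h(y)$ is the distance from this base to $z$.

\item\label{st:follow} Form $T'$ by giving each vertex of $R\setminus\{z\}$ its parent in $R$, and each other vertex of $T$ its parent in $T$. The agents other than $a$ whose paths in $T$ and $T'$ differ now switch to $T'$. They do so in nonincreasing order of the height of the first vertex of $R$ on their paths. Replace $T$ by $T'$.
\end{enumerate}
\end{framed}

A level-$j$ branch has length less than $2^{j-4}$. Hence all level-$j$ edges of $R$ are present by the time level $j$ is processed.

\section{Analysis of the Repair Dynamics}
\label{sec:analysis}

We prove Theorem~\ref{thm:main} by showing that a round makes only improving moves and keeps the tree balanced. Fix a round that does not end in Step~\ref{st:skip}.

\paragraph{The move of agent $a$.}
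Since $a$'s path is simple, $u$ is not the parent of $v$. So $(u,v)\notin T$, and $a$ is its only user. She therefore pays $c_{uv}+g(v)$ from $u$ onwards.

\begin{lemma}
\label{lem:lead}
The path $Q$ is a shortest path, and every $y\in T$ with $d(u,y)<d(u,z)$ satisfies
\begin{equation}
\label{eq:expensive}
g(y)-g(z)\ge d(u,z)-d(u,y).
\end{equation}
Step~\ref{st:lead} either leaves $a$'s path unchanged or is an improving move. It strictly reduces the number of edges in $W$.
\end{lemma}
\begin{proof}
If no vertex is cheap then $v$ is not cheap, so $(u,v)$ is tight. Thus $Q$ is a shortest path in both cases of Step~\ref{st:target}. In both cases we also have $d(u,z)\le c_{uv}$ and $d(u,z)+g(z)\le c_{uv}+g(v)$.

A vertex $y$ nearer to $u$ than $z$ is not cheap, although $d(u,y)<c_{uv}$. Hence
\[
d(u,y)+g(y)\ge c_{uv}+g(v)\ge d(u,z)+g(z),
\]
which is~\eqref{eq:expensive}. Since $g\le g(z)$ on $T[z]$, it follows that $Q$ meets $T[z]$ only at $z$. So the new path of $a$ is simple.

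The vertex $u'$ is $u$ or precedes it, so $W$ shrinks. If no vertex is cheap, $a$'s path does not change. Otherwise she now pays at most $d(u,z)+g(z)<c_{uv}+g(v)$ from $u'$ onwards.
\end{proof}

\paragraph{The new tree.}
From now on, assume that the round reaches Step~\ref{st:grow}. Part~(i) of the next lemma is the usual separation property of greedy Steiner trees~\cite{IW}.

\begin{lemma}
\label{lem:shape}
The tree $R$ has the following properties.
\begin{enumerate}[(i)]
\item If the parent edge of $x$ in $R$ has level $j$, then $d(x,z)\ge2^j$. If the parent edge of $x'\ne x$ also has level $j$, then $d(x,x')\ge2^j$.
\item Every $y\in R\setminus\{z\}$ has $h(y)>0$, and the path in $R$ from $y$ to its base has length at most $h(y)/7$.
\item Every $y\in T\cap R\setminus\{z\}$ satisfies $g(y)-g(z)\ge\frac67h(y)$. In particular, $R$ meets $T[z]$ only at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
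(i) Starting from $\{z\}$, the tree $R$ is built by repeatedly adding a shortest path to the current vertex set. The first such path is the trunk. Hence $x$ is at distance at least $2^j$ from every vertex present before its path was added, and from every later vertex on that path. This gives $d(x,z)\ge2^j$. Applied to the appropriate one of $x$ and $x'$, it also gives $d(x,x')\ge2^j$.

(ii) This is clear on the trunk. Since $T$ is balanced, at most one branch is added for each $x$. A level-$j$ branch added for $x$ stays within distance less than $2^{j-3}$ of $x$. By~(i), branches of the same level are therefore disjoint. So each branch ends on the trunk or on a branch of higher level.

It follows that the path from $y$ to its base runs through branches of strictly increasing levels. Let the last one have level $j$ and be added for $x$. The path has length less than $\sum_{i\le j}2^{i-4}=2^{j-3}$. The base lies on this last branch, so $h(y)>d(x,z)-2^{j-3}\ge7\cdot2^{j-3}$.

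(iii) The base of $y$ lies on the shortest path $Q$. By~(ii), $d(u,y)\le d(u,z)-h(y)+h(y)/7$. Now apply~\eqref{eq:expensive}.
\end{proof}

\begin{lemma}
\label{lem:balanced}
$T'$ is a balanced tree, and $a$'s path is $W$ followed by $T'[u']$.
\end{lemma}
\begin{proof}
From any vertex, the parent pointers of $T'$ follow $T$ until they reach $r$ or $R$. From $R$ they lead to $z$. By Lemma~\ref{lem:shape}(iii), they then follow $T[z]$. So $T'$ is a tree, and $T'[u']$ is the trunk followed by $T[z]$. The edges of $R$ lie on shortest paths and are tight.

Let $x\in R\setminus\{z\}$ charge the cut $S$ in $T'$. By Lemma~\ref{lem:shape}(i), no other vertex of $R$, including $z$, charges $S$. If a vertex charged $S$ in $T$, then Step~\ref{st:grow} ensures that it belongs to $R$. So no vertex outside $R$ charges $S$. All remaining charges are inherited from the balanced tree $T$.
\end{proof}

\paragraph{The moves of the other agents.}
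The old path of an agent may cross $R$ many times, and earlier movers may have made parts of it cheaper. The order in Step~\ref{st:follow} is chosen to control this.

\begin{lemma}
\label{lem:follow}
Every move in Step~\ref{st:follow} is improving.
\end{lemma}
\begin{proof}
Let $n_e$ be the number of agents other than $a$ on $e$ at the start of the round. Put $\omega(e)=c_e/(n_e+1)$, so that $g(y)=\omega(T[y])$.

Consider the moment when agent $b$ moves. Let $y\ne z$ be the first vertex of $R$ on her path, and let $h=h(y)$. Let $U=\{x\in R:h(x)\ge h\}$, and let $y^*$ be the last vertex of $U$ on her old path. Put
\[
A=T[y^*],\qquad B=T'[y].
\]
Her two paths agree up to $y$, and after $y$ the old one contains $A$. So it suffices to show $w_b(A)>w_b(B)$.

An earlier mover entered $R$ in $U$. She can have added load only to edges of $B$ and to edges with both ends in $U$. No edge of $A$ has both ends in $U$. So an edge $e\in A\setminus B$ has at most $n_e$ users other than $a$, and $b$ is one of them. It follows that $w_b(e)\ge\omega(e)$. Therefore
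\begin{align}
w_b(A)-w_b(B)&\ge\omega(A\setminus B)-w_b(B\setminus A)\notag\\
&=g(y^*)-\big[\omega(B\cap A)+w_b(B\setminus A)\big].\label{eq:gain}
\end{align}
The bracket has one term for each edge of $B$. We bound it on the three parts of $B$.
\begin{itemize}
\item The part from $y$ to its base contributes at most its length, which is at most $h/7$.
\item A trunk edge $e$ is used by $a$, so $w_b(e)\le c_e/2$. If $e\in A$, then $n_e\ge1$ and $\omega(e)\le c_e/2$ as well. So the trunk part contributes at most $h/2$.
\item An edge $e$ of $T[z]$ is used by $a$ and by all earlier movers. It thus has at least $n_e+1$ users, and $w_b(e)\le\omega(e)$. So $T[z]$ contributes at most $g(z)$.
\end{itemize}
Lemma~\ref{lem:shape}(iii) gives $g(y^*)-g(z)\ge\frac67h$. Hence~\eqref{eq:gain} is at least $(\frac67-\frac17-\frac12)h>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every round shortens $W$, so an event is followed by at most $n-1$ rounds. A round takes polynomial time and moves each agent at most once. By Lemmas~\ref{lem:lead} and~\ref{lem:follow}, all moves are improving. By Lemma~\ref{lem:balanced}, all agents follow a balanced tree after the last round. Lemma~\ref{lem:cost} bounds the cost.

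If the resulting state is not an \nash, let any agent make any improving move, and treat it as a rerouting event. Repeating this produces only improving moves. So the process stops, at an \nash in which all agents follow a balanced tree.
\end{proof}

\paragraph{Simultaneous arrivals.}
In the \ep model of~\cite{CNPSU}, the graph is a complete metric, and a batch of agents at distinct new vertices may arrive at an equilibrium. Each of them takes one edge into the current tree and then follows the tree~\cite[Lemma~9]{CNPSU}. We can repair any batch of this shape, whether or not it arrives at an equilibrium.

Process the newcomers one at a time, using single edges as shortest paths. While a newcomer waits, regard her as residing at the vertex where she enters $T$. Her own vertex stays outside $T$, and she remains the only user of her first edge, so this does not affect which of the prescribed moves are improving. Each newcomer requires just one round that goes beyond Step~\ref{st:skip}.

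\appendix

\section{Tight Bounds for Unrestricted Dynamics}
\label{app:sqrt}

This section proves Theorem~\ref{thm:sqrt}. Call an edge \emph{private} to an agent if she is its only user.

\subsection{The Upper Bound}

\begin{lemma}
\label{lem:parallel}
Under the dynamics of Theorem~\ref{thm:sqrt}, every used edge is tight. If two used edges of level $j$ join the same pair of level-$j$ cuts, then their costs differ by a factor of at least $3/2$.
\end{lemma}
\begin{proof}
A violation can first arise only when an agent $a$ takes a best response containing a previously unused edge $e$. She pays $c_e$ for it, so $e$ is tight. Suppose that afterwards $e$ and $e'$ violate the second statement.

If another agent uses $e'$, then $a$ could replace $e$ by a detour through $e'$. Its price is at most $c_{e'}/2+2\cdot2^{j-4}<\frac34c_e+\frac18c_e$, a contradiction.

Otherwise both edges are private to $a$. Consider her subpath from the start of the earlier edge to the endpoint of the later edge that lies in the same cut. Its price is at least $2^j$, but its ends are less than $2^{j-4}$ apart. This is again a contradiction.
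\end{proof}

A tight edge of level $j$ joins two different level-$j$ cuts. By the lemma, each pair of cuts is joined by at most two used edges of that level. By~\eqref{eq:cuts}, level $j$ therefore costs at most $2^{j+1}\kappa_j^2=O(\OPT^2/2^j)$. The levels with $2^j\ge\OPT/\sqrt n$ sum to $O(\sqrt n)\OPT$. By Lemma~\ref{lem:tree} an \nash has fewer than $n$ edges, so its lower levels cost at most $2\sqrt n\,\OPT$.

\subsection{The Lower Bound}

We use two observations here and in Appendix~\ref{app:order}.

\begin{observation}
\label{obs:herd}
Suppose $a$ has just taken a best response $p$. Then $p$ is a best response for every other agent $b$ at the same vertex, present or arriving. If it was unique for $a$, it is unique for $b$.
\end{observation}
Indeed, $w_b\le w_a$ on the edges of $p$, and $w_b\ge w_a$ on all other edges. So when a group at one vertex acts consecutively, we need only check its first member.

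\begin{observation}
\label{obs:metric}
Suppose that each path chosen in a sequence is a unique best response with at most one private edge. Then these paths remain unique best responses in the metric completion of the graph. The equilibria in the sequence and the value of $\OPT$ are preserved.
\end{observation}
Indeed, all used edges are tight, so the edges that the completion adds or shortens are unused. Expanding such an edge into a shortest path of the original graph does not increase any price. The price stays equal only if that path, which has at least two edges, is entirely private. So a new path can neither beat an old optimum nor tie with a chosen path.

All paths chosen in our two constructions have at most one private edge. It therefore suffices to describe sparse graphs, and no tie-breaking rule is involved. To obtain every large $n$, we pad with vertices attached to the root by edges of negligible cost, each with one agent.

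\paragraph{The graph.}
Fix $D\ge5$, and let $\varepsilon=2^{-D}$ and $L=4^D$. Take the binary strings of length at most $D$ as vertices. Each string is joined to its parent, obtained by deleting the last bit. The parent of the empty string is $r$. These \emph{tree edges} have cost $1$. The \emph{depth} of a tree edge is the length of the string at its lower end.

Two strings of length $j$ belong to the same \emph{cluster} if they agree in positions $j,j-2,j-4,\dots$. Any two strings in a cluster are joined by an edge of cost $\varepsilon$. A string is determined by its own cluster and that of its parent. Hence \emph{at most one tree edge joins any two clusters}.

Each cluster also has a \emph{bypass}. This is a path of eleven edges from $r$, whose far end is joined to every vertex of the cluster. All these edges cost $1/4$. (Bypasses that are never used below may be deleted.)

There are $\sum_{j\le D}2^{\lceil j/2\rceil}=O(2^{D/2})$ clusters. So $n=\Theta(2^D)$, and the bypasses and cluster edges show that $\OPT=O(\sqrt n)$.

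\paragraph{Sequence of arrivals and departures.}
There are rounds $t=0,\dots,2^DL-1$. In round $t$, let $v_j$ be the string of the $j$ lowest bits of $t$, least significant first, and let $v_{-1}=r$. A \emph{crowd} is a group of $L$ agents.
\begin{enumerate}
\item This step takes place only if $2^{i-1}<t<2^i$ for some $i\le D$, in which case $i\ge2$. Crowds arrive along the bypass of the cluster of $v_{i-1}$, from $r$ outwards, and then at $v_{i-1}$. They take the bypass. One \emph{scout} arrives at $v_i$ and takes $(v_i,v_{i-1})$ followed by the bypass. The crowds depart.
\item For $j=0,\dots,D$, a crowd arrives at $v_j$ and takes the tree path.
\item All agents of this round depart, except for one member of the crowd at $v_D$.
\end{enumerate}
At the start of round $t$, every tree edge of depth $j$ has load at most $\lceil t/2^j\rceil$, and $(v_j,v_{j-1})$ has load $\lfloor t/2^j\rfloor$. No other edges are used.

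\begin{lemma}
Every arrival in this sequence takes her unique best response.
\end{lemma}
\begin{proof}
A tree path or bypass route that carries a crowd has price less than $\varepsilon$. Note also that on any path from $v_j$, the $k$th tree edge has depth at least $j-k+1$.

\emph{Step 1.} The first member of a crowd pays less than $1/4+\varepsilon<1/3$. A path that does not end along this bypass uses another bypass or a tree edge of depth $i-1$. Such a tree edge has load at most $2$, so the path has price at least $1/3$. Among paths ending along this bypass, the direct one is the unique cheapest.

The scout pays less than $1+\varepsilon$, and by the above her continuation from $v_{i-1}$ is the unique cheapest. Using another bypass costs at least $3$. Any remaining alternative avoids $(v_i,v_{i-1})$, and either reaches the cluster of $v_{i-1}$ or crosses every depth from $i$ to $0$. In the first case one tree edge is not enough, and two are ruled out by parity. So in both cases it has at least three tree edges. The first three have loads at most $1$, $2$ and $4$. Its price is at least $\frac12+\frac13+\frac15>1+\varepsilon$.

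\emph{Step 2.} Let $N$ be the load of $(v_j,v_{j-1})$, including any scout, just before the crowd arrives at $v_j$. The tree path has price less than $1/(N+1)+\varepsilon$. A path ending along a bypass has price at least $3/2$. Any other alternative has a non-tree edge, of price at least $\varepsilon$. So it suffices to show that its tree edges have price at least $1/(N+1)$.

This is clear if it uses $(v_j,v_{j-1})$. Otherwise $j\ge1$, and it has at least two tree edges. The first does not lead to the cluster of $v_{j-1}$, so neither of the first two carries a crowd of this round. Their loads are at most $\lceil t/2^j\rceil$ and $\lceil t/2^{j-1}\rceil$, even counting the scout. If $N\ge1$, their total price is at least
\[
\frac1{N+2}+\frac1{2N+3}\ge\frac1{N+1}.
\]
If $N=0$, then $t<2^j$ and there is no scout at $v_j$, so $t\le2^{j-1}$. Both loads are then at most $1$, and the total price is at least $1$.
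\end{proof}

In the end, each leaf holds $L$ agents on the tree path. Each pays less than $\varepsilon$, and any other path has an unused edge of cost at least $\varepsilon$. So this state is an \nash. Its cost is $2^{D+1}-1=\Omega(\sqrt n)\OPT$, which proves Theorem~\ref{thm:sqrt}.

\section{Lower Bound for \ep Dynamics with Moves in Arbitrary Order}
\label{app:order}

We prove Theorem~\ref{thm:order} in two steps. We first reach an expensive equilibrium without departures, allowing arrivals at any time. We then simulate that sequence using arrivals at equilibria only. Throughout, $m$ is a large integer, $\delta=1/(2m)$, and $H_k$ is the $k$th harmonic number. Asymptotic notation refers to $m\to\infty$.

\subsection{Removing Departures}

\paragraph{The graph $G_0$.}
Let $M=m^8$, and call the root $s$. There are $m$ \emph{roads}. Road $j$ is a path from $s$ to a vertex $o_j$, with $M$ edges of cost $3/(2H_M)$ each. There are also $m^6$ \emph{blocks}, which share the roads. Each block consists of the following.
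\begin{itemize}
\item \emph{Hubs} $y_j$ and \emph{controls} $z_{ij}$, for $i,j\in[m]$. Each of $y_j$ and $z_{ij}$ is joined to $o_j$ by a \emph{link} of cost $7/4$.
\item For each hub and each control, its own \emph{drain}. This is a path to $s$ of total cost $4$, made of edges of cost $\delta$.
\item $m^3$ \emph{stars}. A star has vertices $x_1,\dots,x_m$ and \emph{star edges} $(x_1,x_j)$ of cost $2/m$ for $j\ge2$. Each $x_j$, including $x_1$, is joined to $y_j$ by a \emph{cross edge} of cost $1$.
\end{itemize}
Our goal is an equilibrium that uses all $m^{10}$ cross edges.

\paragraph{The sequence $\sigma$.}
First, one \emph{resident} arrives at each road vertex other than $s$, from $s$ outwards, and takes the road. She pays at most $3/2$, while any other path has an unused link.

To \emph{drain} a hub or control $v$ means the following. Groups of $m^2$ agents arrive at the vertices of its drain other than $s$, from $s$ outwards and ending at $v$, and take the drain. Then every user of the link at $v$ keeps her path up to $v$ and moves to the drain.

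The blocks are processed one after another, as follows. Let $\rho=\lceil\ln m\rceil$.
\begin{enumerate}
\item For $j=1,\dots,m$, a group of $\rho$ agents arrives at $y_j$ and takes its link and road $j$.
\item For $i=1,\dots,m$, and within each $i$ for $j=1,\dots,m$:
\begin{enumerate}[(a)]
\item $M$ agents arrive at $z_{ij}$ and take its link and road $j$;
\item in each star, one agent arrives at $x_j$ and takes $x_j,y_j,o_j$ and road $j$;
\item the control $z_{ij}$ is drained.
\end{enumerate}
\item The hubs are drained one by one.
\end{enumerate}
Between blocks, all links are unused and the roads carry only their residents.

Suppose a road is traversed by $k$ agents besides its residents. Its price for one more agent is
\[
\pi(k)=\frac{3}{2H_M}\,(H_{M+k+1}-H_{k+1}).
\]
This is decreasing in $k$ and less than $3/2$. From $H_k=\ln k+O(1)$ we get
\begin{equation}
\label{eq:pi}
\pi(\rho)=\tfrac32-o(1),\qquad \pi(2m^4)=\tfrac34\pm o(1),\qquad \pi(M),\,\pi(2M)=\Theta(1/\log m),
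\end{equation}
where the last estimate uses that the sum has $M$ terms of order $1/M$. For $k'\ge k\ge1$ we also have
\begin{equation}
\label{eq:slope}
\pi(k)-\pi(k')\le\frac{3}{2H_M}\cdot\frac{k'-k}{k}.
\end{equation}

\begin{lemma}
\label{lem:base}
The sequence $\sigma$ has the following properties.
\begin{enumerate}[(i)]
\item Every path chosen is the unique best response and has price less than $4$. This remains true if the prices of a star's star edges are lowered to arbitrary nonnegative values for as long as some agent of that star has yet to arrive.
\item In the end the agents follow a spanning tree $S$ that contains all cross edges. From every vertex, the path in $S$ is the unique cheapest path to $s$. This remains true if more users are added to edges of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We go through the steps for one block. The links of all other blocks are unused. We do not rely on the prices of star edges until Step~3, when all agents of the block's stars have arrived.

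\emph{Step 1.} The first agent at $y_j$ pays less than $7/4+3/2=13/4$. Her drain costs $4$. From $o_j$, every alternative to the road starts with an unused link, which costs more than the road. A path starting with a cross edge has two unused cross edges. It also contains an unused drain, an unused link, or a road of price at least $\pi(\rho)$. So its price is at least $7/2-o(1)$.

\emph{Step 2(a).} The first agent again pays less than $13/4$, so she avoids her drain and goes to $o_j$. From there, an unused link or an unused drain costs more than road $j$. Any other alternative goes to $y_j$, takes two cross edges, and ends along another road. The two cross edges have prices at least $1/i$ and $1/(i+1)$. For $i=1$ this already exceeds the price of road $j$. For $i\ge2$, road $j$ has $k=\rho+(i-1)m^3$, and every other road has $k\le\rho+im^3$. By~\eqref{eq:slope}, changing roads saves at most $3/(2H_M(i-1))<1/i$.

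\emph{Step 2(b).} The agent's cross edge has load $i-1$, the link has load at least $\rho$, and road $j$ has price at most $\pi(M)$. So she pays $1/i+o(1)$. All cross edges of the block have price at least $1/(i+1)$. Any other way to reach $y_j$ takes three of them, and $3/(i+1)>1/i$. A path that does not end with $y_j,o_j$ and road $j$ contains a cross edge, and also an unused link, an unused drain, or another road. By~\eqref{eq:pi}, its price is at least $1/(i+1)+3/4-o(1)$. This is more than she pays, since $1/i-1/(i+1)\le1/2$.

\emph{Draining $v$, in Steps 2(c) and 3.} Consider a path from $v$ to $s$ that avoids the drain of $v$. It contains a cross edge, an unused link, a whole unused drain, or a whole road. Cross edges have load at most $m$, and roads have price at least $\pi(2M)$. So this path has price at least $1/(m+1)$ for every agent.

An agent arriving on the drain pays at most $\delta+4/m^2<1/(m+1)$. The drain is therefore her unique best response. Once it is filled, it is the unique cheapest continuation from $v$ for everyone. This settles the movers who reside at $v$. In Step~3, a mover at $x_j$ pays at most $1/m+4/m^2<2/m$ on her new path. So starting with an unused star edge would be worse. This proves~(i).

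For~(ii), the tree $S$ consists of the roads, drains and cross edges. From a road vertex, the path in $S$ has price at most $3/2$, and every other path has an unused link. From any other vertex, the path in $S$ has price less than $2/m$, and every edge outside $S$ is unused and costs at least $2/m$. More load on $S$ preserves these comparisons.
\end{proof}

The graph $G_0$ has $\Theta(m^{10})$ vertices and a spanning tree of cost $O(m^9)$. So Lemma~\ref{lem:base} already gives a ratio of $\Omega(n^{1/10})$ for interleaved arrivals and best response moves without departures.

\subsection{Restricting Arrivals to Equilibria}

\paragraph{The graph $G$.}
Call a vertex of $G_0$ a \emph{site} unless it is one of the vertices $x_2,\dots,x_m$ of a star. There are $\Theta(m^9)$ sites, including $s$. At most $M+m^2$ agents of $\sigma$ reside at any one site or in any one star. Let $K=m^{10}$ and $\Lambda=\lceil100H_K\rceil+1$.

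The graph $G$ has a new root $r$. For each site $v$ it has a \emph{lot}, which is a path from $r$ with $K$ edges of cost $100$. It also has $m^{10}$ copies of $G_0$, which share the lots. Each copy comes with the following.
\begin{itemize}
\item For each site $v$, a \emph{lane}. This is a path from $v$ of total cost $2\Lambda$, made of edges of cost $\delta/2$. A \emph{gate} of cost $\Lambda$ joins the far end of the lane to the far end of the lot of $v$.
\item A vertex $\tau$, with an edge $(s,\tau)$ of cost $20$ and an edge $(\tau,r)$ of cost $60$.
\end{itemize}
Then $n=\Theta(m^{20}\log m)$. The lots, gates, lanes, star edges and edges $(s,\tau)$ span $G$, so $\OPT=O(m^{19}\log m)$.

\paragraph{Filling the lots.}
One resident arrives at each lot vertex other than $r$, from $r$ outwards. Then $K$ more arrive at the far end of each lot. They all take the lot. Each pays at most $100H_K<\Lambda$, and every other path has an unused gate. So all these states are equilibria.

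From now on, a lot never carries more than $2m^8$ further agents. The price of a whole lot, for any agent, is therefore
\[
\Pi\pm O(m^{-2}),\qquad\text{where }\Pi=100\ln2\approx69.3 .
\]
We process the copies one at a time, in three stages. The gates of all other copies are unused throughout.

\paragraph{Parking.}
Lane by lane, groups of $m^2$ agents arrive at the lane vertices other than the site, from the gate inwards. Then all agents of $\sigma$ arrive at their vertices in the copy, together with one agent at $s$. Those who reside at sites come first. Everyone takes the lane, gate and lot of her site. An agent at a star vertex $x_j$ with $j\ge2$ first takes the star edge to $x_1$.

\begin{lemma}
\label{lem:park}
After each arrival in the parking stage, every lot resident and every agent of the current copy is on her unique best response.
\end{lemma}
\begin{proof}
Consider first the group next to a gate, while that group is arriving. A member pays less than $\Lambda+70<2\Lambda$. Any other path either runs through the unused lane, of cost $2\Lambda$, or crosses her gate and then an unused gate in place of the lot. Both are worse.

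For any other agent of the copy, her gate and all but at most one of her lane edges have load at least $m^2$. These edges contribute at most $3\Lambda/m^2=o(\delta)$. So she pays at most $\Pi+\delta/2+o(\delta)$, plus at most $2/m$ if she resides in a star. A lot resident pays at most $\Pi+o(\delta)$.

The lots form a tree together with the gates, lanes and star edges of the current copy, and all these agents follow it. So any other path contains one of the following.
\begin{itemize}
\item A gate of another copy, of price $\Lambda>100$.
\item The path $s,\tau,r$, of price $80$.
\item A whole lot and an unused non-star edge of $G_0$, of total price at least $\Pi+\delta-o(\delta)$. For an agent in a star, one such edge is a cross edge, and the price is at least $\Pi+1-o(1)$.
\end{itemize}
In each case the alternative is strictly worse.
\end{proof}

An agent's prices do not change when she joins. So the lemma also shows that each of these arrivals is a best response.

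\paragraph{Replaying $\sigma$.}
A path from the copy that crosses a gate contains a whole lot or an unused gate. Its price exceeds $69$.

One agent now arrives at $\tau$. Her unique best response is $(\tau,r)$, of price $60$. This is the last arrival in the copy. The agent at $s$ then moves to her unique best response $s,\tau,r$, of price $50$. Afterwards this path has price at most $30$ for every other agent.

We now run $\sigma$ in the copy, appending $s,\tau,r$ to every path. Each arrival of $\sigma$ is replaced by a move of the corresponding parked agent. The prescribed path has price less than $34$, so it beats every path through a gate. The remaining paths are the paths to $s$ in $G_0$, followed by $s,\tau,r$. The prices in $G_0$ are those of $\sigma$, except that agents who are still parked lower the prices of their own star edges. By Lemma~\ref{lem:base}(i), each step is a move to the unique best response.

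\paragraph{Clearing the lanes.}
In each lane the groups now move, starting next to the site $v$ and proceeding towards the gate. Each group takes the lane to $v$, the path in $S$ to $s$, and then $s,\tau,r$. The price is at most $\delta/2+2\Lambda/m^2+3/2+30<69$. By Lemma~\ref{lem:base}(ii), this is the unique best response.

The gates of the copy are now unused, and they remain so. Every agent of the copy pays less than $69$, and by Lemma~\ref{lem:base}(ii) she has no better path that avoids the gates. So she is on a best response from now on. The lots carry only their residents, whose alternatives all use an unused gate. The state is therefore an \nash, and the next copy can begin.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:park} and the preceding paragraph, every arrival happens at an \nash, and the final state is an \nash. All arrivals and moves are best responses, and nobody departs. Every vertex other than $r$ receives an agent, and there are $O(m^{26})=O(n^2)$ agents in total. The final state uses all $m^{20}$ cross edges. So its cost is $\Omega(m/\log m)\OPT=\Omega(n^{1/21})\OPT$. Observation~\ref{obs:metric} transfers the sequence to the metric completion.
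\end{proof}

\section{Bad Examples}
\label{app:examples}

In both examples every state is an \nash. The designer never has a move available, so the bounds hold for every designer.

\paragraph{The logarithm is necessary.}
This is the standard bad example for greedy Steiner trees (compare~\cite{IW,CKMNS}), included for completeness. Take the complete graph on the points $0,1,\dots,2^D$ of a line, with root $0$. Groups of $4^D$ agents arrive at $2^D$, then at the odd multiples of $2^{D-1}$, then at those of $2^{D-2}$, and so on.

The tree path of a completed group has price less than $1$, while every unused edge costs at least $1$. So completed groups never wish to move. The first member of a new group has a best response that takes one edge to a nearest point of the tree and then follows the tree. The other members copy it, by Observation~\ref{obs:herd}. The final cost is $2^D(1+D/2)$, whereas $\OPT=2^D$.

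\paragraph{The Steiner tree benchmark is unattainable.}
Let $k\ge4$. Take terminals $q_0,\dots,q_{2k-1}$, and join any two whose indices have the same parity by an edge of cost $2$. Add a \emph{spine} $r=p_0,p_1,\dots,p_{k^2}$ of unit edges. For $1\le t\le k^2$, \emph{spoke} $t$ joins $q_{t\bmod 2k}$ to $p_t$ and costs $L_t=3k-t/k\in[2k,3k]$.

In step $t$, a group of $2k^2$ agents arrives at $q_{t\bmod2k}$, one at a time, and takes spoke $t$ and the spine. Then the group of step $t-1$ departs, one at a time.

While an agent of step $t$ is present, the spine from $p_{t-1}$ to $r$ carries a full group. So she pays at most $3/2$ on the spine, and at most $L_t+3/2<4k$ in total. Consider any other path for her. Its first spoke $t'$ has the same parity as $t$, and it is unused unless $t'=t$.
\begin{itemize}
\item If $t'=t$, the path later leaves the spine and returns to it. At most two spokes are in use, so this takes an unused spoke, of cost more than $3/2$.
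\item If $t'<t$, then either $t'\le t-2k$ or the path begins with an edge of cost $2$. Its price is at least $L_t+2$.
\item If $t'>t$, a second unused spoke would bring the price to at least $4k$. Without one, the path takes at least $t'-t-1$ unused spine edges. Together with spoke $t'$, these cost at least $L_t+\frac34(t'-t)-1$. This is at least $L_t+2$ if $t'\ge t+4$. If $t'=t+2$, the path also has an edge of cost $2$.
\end{itemize}
So every arrival is a best response and every state is an \nash. The final state uses the whole spine and costs at least $k^2$. On the other hand, the first two spokes, the first two spine edges, and $2k-2$ edges of cost $2$ connect all terminals to $r$ at cost $O(k)$. The ratio is $\Omega(k)$.

\end{document}
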